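\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}
\newcommand{\Zy}{Z_{\mathrm{yes}}}
\newcommand{\Zn}{Z_{\mathrm{no}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\He}{He}

\title{Identity testing under label mismatch at every tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne and Wimmer showed that identity testing on $n$ elements takes $\Theta(\log^2 n)$ samples, at constant distance, when the unknown distribution is promised to be a relabeling of the reference. They also showed that tolerant versions of the task need polynomially many samples. We determine the sample complexity of distinguishing $\eps'$-close from $\eps$-far under this promise, up to a constant factor, for all $0\le\eps'<\eps$ with $\eps$ bounded away from $1$. The answer is governed by $\kappa(\eps)$, the least Kullback--Leibler divergence possible at total variation distance $\eps$. For fixed $\eps$ there is a sharp threshold at $\eps'=\kappa(\eps)/\log n$. Below it, the complexity is $\Theta(\log^2 n)$. Above it, the complexity is $\Theta(N/\log N)$, where $N=ne^{-\kappa(\eps)/\eps'}$.
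\end{abstract}

\section{Introduction}

Suppose that the rows of a reliable table of frequencies have been shuffled by accident, and that somebody has tried to put them back in order. You would like to check the repair on a few fresh observations. The repair is unlikely to be perfect, so the check should forgive a small amount of error. How much can it forgive before it becomes expensive?

This is the problem of \emph{identity testing under promise of permutation}, introduced by Canonne and Wimmer~\cite{CW21}. A tester knows a distribution $q$ on $[n]=\{1,\dots,n\}$ and parameters $0\le\eps'<\eps$. It receives independent samples from $p=q\circ\pi$, where $\pi$ is an unknown permutation. With probability at least $2/3$, it has to answer
\begin{itemize}
\item \yes{} when $\tv(p,q)\le\eps'$;
\item \no{} when $\tv(p,q)>\eps$.
\end{itemize}
We write $\SC(n,\eps',\eps)$ for the least number of samples that suffices for every $q$.

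The main theorem of~\cite{CW21} is that $\SC(n,0,\eps)=\Theta(\log^2n)$ at constant distance. More precisely, it lies between $\Omega(\eps^{-2}\log^2n)$ and $O(\eps^{-4}\log^2n)$ when $\eps$ is not too small. The same paper proves two lower bounds with tolerance. An additive gap $\rho=\eps-\eps'$ can require $\Omega(\rho^2n^{1-O(1/\log(1/\rho))})$ samples, and a ratio $\eps/\eps'=C$, with $\eps\approx1/4$, requires $\Omega(\sqrt{n/4^C})$ samples. We replace these three bounds by one tight characterization.

\subsection{Our results}

All logarithms are natural. Let
\[
\kappa(\eps)=\min_{0<t\le1-\eps}\Big\{(t+\eps)\log\frac{t+\eps}{t}+(1-t-\eps)\log\frac{1-t-\eps}{1-t}\Big\}
=2\eps^2+\tfrac49\eps^4+\cdots
\]
be the optimal function in Pinsker's inequality~\cite{Vaj70,FHT03}. Our result is easiest to read when $\eps$ is fixed.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Fix $\eps\in(0,1)$, let $n\to\infty$, and let $\eps'=\eps'(n)\le\eps/2$. Put $N=ne^{-\kappa(\eps)/\eps'}$. Then
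\[
\SC(n,\eps',\eps)=
\begin{cases}
\Theta(\log^2n)&\text{if }\eps'\le(1-\Omega(1))\,\kappa(\eps)/\log n,\\[2pt]
\Theta\big(\log^4n/(\log\log n)^2\big)&\text{if }\eps'=\kappa(\eps)/\log n,\\[2pt]
\Theta(N/\log N)&\text{if }N\ge\log^5n.
\end{cases}
\]
\end{theorem}

Above the threshold, the promise therefore acts as if it divided the domain size by $e^{\kappa(\eps)/\eps'}$. For instance, at $\eps=1/4$ and $\eps/\eps'=C$ we get $N=n/(1.66\ldots)^C$, to be compared with the lower bound $\Omega(\sqrt{n/4^C})$.

Theorem~\ref{thm:threshold} follows from a statement that is uniform in all three parameters. For real $m>0$, define
\begin{equation}\label{eq:params}
\begin{gathered}
\eta=\eps'+\frac1{\sqrt m},\qquad L=\frac{\kappa(\eps)}{\eta},\qquad \theta=L(e^L-1),\\
u=\log(2+m\eps'^2),\qquad \ell=\min\{\log(2+m),\ u+u^3\theta\}.
\end{gathered}
\end{equation}
The quantity $m\ell\sinh^2(L/2)$ increases continuously from $0$ to $\infty$ with $m$. Let $m^*$ be the solution of
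\begin{equation}\label{eq:main}
m\,\ell\,\sinh^2(L/2)=n.
\end{equation}

\begin{theorem}[Theorems~\ref{thm:ub}, \ref{thm:lb}, \ref{thm:gap-ub} and~\ref{thm:gap-lb}]\label{thm:main}
Fix any $\eps_0<1$. For all $n\ge4$ and $0\le\eps'<\eps\le\eps_0$,
\[
\SC(n,\eps',\eps)=
\begin{cases}
\Theta(m^*)&\text{if }\eps'\le\eps/2,\\[2pt]
\Theta\Big(\dfrac{n}{(\eps-\eps')^2\log n}\Big)&\text{if }\eps'\ge\eps/2,
\end{cases}
\]
with constants that depend only on $\eps_0$.
\end{theorem}

The upper and lower bounds hold at the same values of $\eps'$ and $\eps$. This matters, because changing either by a constant factor can change the complexity by a power of $n$. We do not address how the constants behave as $\eps_0\to1$.

Here is where~\eqref{eq:main} comes from. Since $p$ and $q$ have equal entropy, their Kullback--Leibler divergence is the linear quantity $\sum_i(q_i-p_i)\log q_i$. Suppose that the values of $q$ span a ratio $e^L$. Then this quantity is at most $L\eps'$ in the \yes{} case and at least $\kappa(\eps)$ in the \no{} case, and $m$ samples estimate it to within about $L/\sqrt m$. This explains the definition of $L$. Values far below $1/n$ carry little mass, and values above $1/(m\ell)$ can be examined without the promise. The range that remains is $e^L\approx n/(m\ell)$. Most of the work lies in making both bounds accurate to an additive $O(1)$ in $L$.

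\subsection{Previous work}

Without the promise, identity testing takes $\Theta(\sqrt n/\eps^2)$ samples~\cite{Pan08,VV17}, and constant tolerance raises this to $\Theta(n/\log n)$~\cite{VV11,JHW18}. Canonne, Jain, Kamath and Li~\cite{CJKL22} treated the range in between. For $\eps'$ at most a small multiple of $\eps$, they showed that the complexity is $\sqrt n/\eps^2+n\max\{\eps'/\eps^2,(\eps'/\eps^2)^2\}$ up to a factor $\log n$. Related trade-offs are studied in~\cite{KMWB25}. These lower bounds do not apply under the promise. Our tester does not use the promise when $\eps'=\Omega(\eps^2)$, so in that range the promise saves at most a constant factor.

The closest work is~\cite{CW21}, and we take two ideas from its lower bounds. The first is to pass mass along a cascade of geometrically spaced probabilities. The second is to imitate such a cascade by exchanging its two ends directly. It is also remarked there that the tester of that paper tolerates an error of order $1/\log n$ at constant distance. Theorem~\ref{thm:threshold} identifies the best possible coefficient, which is quadratic in $\eps$ for small $\eps$.

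Estimating a smooth approximation of a functional without bias, and proving lower bounds by matching moments, are established methods~\cite{LNS99,CL11,JVHW15,WY16}. See~\cite{PW19} for the use of complex analysis in such problems. We work with entire functions of $\sqrt{p_i}$ in place of polynomials. Lemma~\ref{lem:round} is a discrete relative of the one-dimensional transport bounds of Bobkov and Ledoux~\cite{BL19}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:main} treats $\eps'\le\eps/2$: it gives the tester, then the matching lower bound, and then deduces Theorem~\ref{thm:threshold}. Section~\ref{sec:gap} treats $\eps'\ge\eps/2$.

\section{Preliminaries}\label{sec:prelim}

We have $\tv(p,q)=\frac12\|p-q\|_1$. From now on, $c$ and $C$ denote positive constants that depend only on $\eps_0$ and may change from line to line, and $\asymp$ denotes equality up to such constants. We put $\eps_1=(1+\eps_0)/2$ and abbreviate $\kappa=\kappa(\eps)$.

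Drawing $\Poi(M)$ samples produces independent counts $X_i\sim\Poi(Mp_i)$. By Markov's inequality, a test with error $1/10$ in this model gives a tester with $\lceil10M\rceil$ samples.

For finite measures $O,O'$, let $\He(O,O')^2=\int(\sqrt{dO}-\sqrt{dO'})^2$. Then $\He$ is a metric, and
\begin{equation}\label{eq:he}
\He(O,O')^2\le\min\Big\{\int|dO-dO'|,\ \int\frac{(dO-dO')^2}{dO}\Big\}.
\end{equation}
Poisson processes with intensities $O$ and $O'$ have Hellinger affinity $e^{-\He(O,O')^2/2}$. Their total variation distance is therefore at most $\He(O,O')$.

\begin{lemma}\label{lem:kappa}
Let $0<\eps\le\eps_1$.
\begin{enumerate}
\item[(a)] We have $2\eps^2\le\kappa(\eps)\le C\eps^2$. If $0\le s\le1$ and $(1+s)\eps\le\eps_1$, then $\kappa((1+s)\eps)\le(1+Cs)\kappa(\eps)$.
\item[(b)] There are $t\in(0,1)$ and $0<r_-<1<r_+$ with $\log(r_+/r_-)\le C\eps$ such that
\[
t(r_+-1)=(1-t)(1-r_-)=\eps,\qquad tr_+\log r_++(1-t)r_-\log r_-=\kappa(\eps).
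\]
\end{enumerate}
\end{lemma}
\begin{proof}
The lower bound in (a) is Pinsker's inequality, and the choice $t=(1-\eps)/2$ gives $\kappa(\eps)\le\eps\log\frac{1+\eps}{1-\eps}$ for all $\eps<1$. The function $\kappa$ is convex, being a partial minimum of a jointly convex function. Its slope at $x\le\eps_1$ is thus at most $\kappa((1+c)x)/(cx)\le Cx$. This proves (a).

For (b), take the minimizer $t$, which is interior, and put $r_+=(t+\eps)/t$ and $r_-=(1-t-\eps)/(1-t)$. Stationarity says that $\log(r_+/r_-)=r_+-r_-$. Call this number $v$. Then $r_-=v/(e^v-1)$, $r_+=r_-+v$ and $\eps=(r_+-1)(1-r_-)/v$ (compare~\cite{FHT03}). The last expression is continuous and positive in $v$, is asymptotic to $v/4$ at $0$, and tends to $1$ at infinity. Hence $v\le C\eps$.
\end{proof}

\begin{lemma}\label{lem:params}
Let $n\ge2$, $\eps'\le\eps/2$ and $m=m^*$. Put $\delta=1/(1+L)$ and $h=L/(1+L)$. Then
\[
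m\ge c/\eps^2,\qquad \eta\le C\eps,\qquad \eps\le Ch,\qquad \frac{n}{m\ell}\asymp\theta\delta\asymp h^2e^L.
\]
\end{lemma}
\begin{proof}
We always have $L\le C\eps^2\sqrt m$. If $m\eps^2\le1$, then $L$, $u$ and $\ell$ are bounded, so $2\le n\le CmL^2\le C(m\eps^2)^2$. This gives the first bound, and the next two follow from it. The last follows from $4\sinh^2(L/2)=e^L(1-e^{-L})^2$ and $1-e^{-L}\asymp h$.
\end{proof}

\section{Testing with tolerance at most $\eps/2$}\label{sec:main}

Throughout this section, $n\ge2$, $\eps\le\eps_0$, $\eps'\le\eps/2$ and $m=m^*$. We use the notation of~\eqref{eq:params} and Lemma~\ref{lem:params}. Note that $u,\ell\ge\log2$.

\subsection{Upper bound}

\begin{theorem}\label{thm:ub}
$\SC(n,\eps',\eps)\le Cm^*$.
\end{theorem}

The tester sums unbiased estimates of smooth functions of the $p_i$. For an entire function $g(y)=\sum_jg_jy^j$ with real coefficients, put
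\[
\hat g(X)=\sum_jg_jM^{-j}X^{\underline j},\qquad X^{\underline j}=X(X-1)\cdots(X-j+1).
\]

\begin{lemma}\label{lem:est}
Let $X\sim\Poi(My)$ and $s=g'$. Suppose that $|s(\zeta^2)|\le\Lambda\exp(8|\zeta-\sqrt y|/\sqrt\tau)$ for all $\zeta\in\mathbb C$. Then $\E\hat g(X)=g(y)$ and
\[
\Var\hat g(X)\le\frac{2\Lambda^2y}{M}\,v(y,\tau),\qquad\text{where}\quad
v(y,\tau)=\exp\Big(C\min\Big\{\frac1{M\tau},\Big(\frac{y}{M\tau^2}\Big)^{1/3}\Big\}\Big).
\]
\end{lemma}
\begin{proof}
We may assume $y>0$. We have $\E X^{\underline j}=(My)^j$ and $\E X^{\underline i}X^{\underline k}=\sum_j\binom ij\binom kjj!\,(My)^{i+k-j}$. All the series below converge absolutely, because $g$ has order at most $1/2$. So the estimate is unbiased, and
\[
\Var\hat g(X)=\sum_{j\ge1}\frac{(y/M)^j}{j!}g^{(j)}(y)^2
\le\frac yM\sum_{j\ge0}\frac{(y/M)^j}{j!}s^{(j)}(y)^2
=\frac yM\,\E\big|s\big(y+G\sqrt{y/M}\big)\big|^2.
\]
Here $G$ is a standard complex Gaussian, for which $\E G^j\bar G^k=j!\,\mathbf 1_{j=k}$. If $\zeta^2=z$ and $\Re\zeta\ge0$, then $|\zeta+\sqrt y|\ge\max\{\sqrt y,|\zeta-\sqrt y|\}$, so
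\begin{equation}\label{eq:root}
|\zeta-\sqrt y|^2\le\min\{|z-y|^2/y,\ |z-y|\}.
\end{equation}
For $z=y+G\sqrt{y/M}$, this and Young's inequality give $16|\zeta-\sqrt y|/\sqrt\tau\le|G|^2/2+\log v(y,\tau)$. Finally, $\E e^{|G|^2/2}=2$.
\end{proof}

Next we need a smooth version of $|y-x|$. Let $S(z)$ be the multiple of $\int_0^z(\sin t/t)^4\,dt$ with $S(+\infty)=1$. For $x\ge0$ and $\tau>0$, define $s_{x,\tau}$ by
\[
s_{x,\tau}(\zeta^2)=S\Big(\frac{\zeta-\sqrt x}{\sqrt\tau}\Big)S\Big(\frac{\zeta+\sqrt x}{\sqrt\tau}\Big).
\]
The right side is even in $\zeta$, so $s_{x,\tau}$ is entire. Since $|S(z)|\le Ce^{4|\Im z|}$, it satisfies the hypothesis of Lemma~\ref{lem:est} with $\Lambda=C$, for every $y$.

\begin{lemma}\label{lem:abs}
For any distributions $p,q$ and any $\tau_i>0$, put $r_i=\sqrt{\tau_iq_i}+\tau_i$, $d_i=|p_i-q_i|$ and $g_i(y)=\int_{q_i}^ys_{q_i,\tau_i}$. Then $d_i^2/(d_i+Cr_i)\le g_i(p_i)\le d_i$, and
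\[
\frac{\|p-q\|_1^2}{\|p-q\|_1+C\sum_ir_i}\le\sum_ig_i(p_i)\le\|p-q\|_1.
\]
\end{lemma}
\begin{proof}
Drop the index $i$ and write $x=q_i$. For $t\ge0$ let $z_\pm=(\sqrt t\pm\sqrt x)/\sqrt\tau$, so that $z_+\ge|z_-|$. The value $s(t)$ has the sign of $t-x$, and $0\le1-|s(t)|\le C(1+|z_-|)^{-3}$. Since $dt=2(\sqrt{\tau x}+\tau z_-)\,dz_-$, integration gives $d-C'r\le g\le d$ for a constant $C'$. If $d\ge2C'r$, this implies $g\ge d^2/(d+2C'r)$.

For smaller $d$, use $|s(t)|\ge c\min\{1,|z_-|\}\min\{1,z_+\}$. We have $|z_-|z_+=|t-x|/\tau$, and $\max\{1,z_+\}\le2r/\tau$ when $|z_-|\le1$. Thus $|s(t)|\ge c\min\{1,|t-x|/r\}$, which gives $g\ge cd^2/r$. The bound on the sum follows by Cauchy--Schwarz.
\end{proof}

When $L$ is large we estimate a truncated Kullback--Leibler divergence instead. Define the entire functions
\[
A(v)=1-\Big(\frac{\sin\sqrt v}{\sqrt v}\Big)^2,\qquad H(v)=\int_0^v\frac{A(t)}t\,dt,\qquad P=H+\frac L4A.
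\]
On $[0,\infty)$, both $A$ and $H$ are Lipschitz, $A(v)\asymp\min\{v,1\}$, $A\le1$, and $H(v)=\log(1+v)+O(1)$. For complex $\zeta$ and real $\zeta_0$,
\begin{equation}\label{eq:AH}
|A(\zeta^2)|\le2e^{2|\Im\zeta|},\qquad|H(\zeta^2)-H(\zeta_0^2)|\le Ce^{3|\zeta-\zeta_0|}.
\end{equation}
The second bound holds because $H(\zeta^2)$ has derivative $2A(\zeta^2)/\zeta=O(e^{2|\Im\zeta|})$.

\begin{algorithm}[ht]
\caption{Tolerant tester. The constants $c_1,L_0,B$ and the levels $\Zy<\Zn$ are set in the proof.}\label{alg}
\begin{algorithmic}[1]
\State Set $M\gets Bm$, $a\gets\delta/n$ and $\tau_i\gets c_1\theta(q_i+a)$.
\If{$L\le L_0$}
\State $s_i\gets s_{q_i,\tau_i}$
\Else
\State $s_i(z)\gets\big[H(Mz)-\log(M(q_i+a))\big]-\big[P(z/\tau_i)-P(q_i/\tau_i)\big]$
\EndIf
\State Draw $\Poi(M)$ samples, with counts $X_i$. Set $Z\gets\sum_i\hat g_i(X_i)$, where $g_i(y)=\int_{q_i}^ys_i$.
\State \Return \yes{} if $Z\le(\Zy+\Zn)/2$, and \no{} otherwise.
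\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We analyze Algorithm~\ref{alg}. Let $\bar Z=\E Z=\sum_ig_i(p_i)$. We will find $0\le\Zy<\Zn$ such that $0\le\bar Z\le\Zy$ in the \yes{} case, $\bar Z\ge\Zn$ in the \no{} case, and
\begin{equation}\label{eq:goal}
\Var Z\le\frac CB(\Zn-\Zy)^2\Big(1+\frac{\bar Z}{\Zn}\Big).
\end{equation}
In both cases $\bar Z$ is then at distance at least $\frac12(\Zn-\Zy)\max\{1,\bar Z/\Zn\}$ from the threshold. Chebyshev's inequality finishes the proof once $B$, which is chosen last, is large.

Put $R_i=(p_i+a)/(q_i+a)$, $v_i=v(p_i,\tau_i)$ and $w=1+m\eps'^2\delta^2$. By Lemma~\ref{lem:params}, $1/a\asymp m\ell\theta$.

\begin{claim}\label{cl:v}
If $B$ is large in terms of $c_1$, then
\[
v_i\le(2+m)^{1/40},\qquad\log v_i\le(R_i\ell/\theta)^{1/3},\qquad\sum_{i:\,R_i\le4}p_iv_i\le Cw.
\]
\end{claim}
\begin{proof}
Let $t_i=(a/(q_i+a))^{1/3}\le1$. Then $1/(M\tau_i)\le C\ell t_i^3/(c_1B)$ and $p_i/\tau_i\le R_i/(c_1\theta)$. For large $B$ we get
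\[
\log v_i\le\tfrac1{40}\,t_i\min\{\ell,(R_i\ell/\theta)^{1/3}\},
\]
which gives the first two bounds. If $R_i\le4$, the minimum is at most $2u$, because $\ell\le2\max\{u,u^3\theta\}$. As $e^u\le2w/\delta^2$, we obtain $v_i\le2w\delta^{-t_i/2}$. The factor $\delta^{-t_i/2}$ is bounded if $t_i\le\delta^{1/6}$, and otherwise it is at most $\delta^{-1/2}\le t_i^3/\delta$. So the sum is at most $Cw\sum_i(q_i+a)(1+t_i^3/\delta)=Cw(2+\delta)$.
\end{proof}

\noindent\textbf{Large $L$: the mean.}
Assume $L>L_0$, where $L_0$ is large in terms of $c_1$. The promise gives $\sum_i\int_{q_i}^{p_i}\phi=0$ for every continuous $\phi$. Taking $\phi(t)=H(Mt)-\log(M(t+a))$, we find
\[
\bar Z=\sum_i\int_{q_i}^{p_i}f_i(t)\,dt,\qquad f_i(t)=\log R-P(t/\tau_i)+P(q_i/\tau_i),\qquad R=\frac{t+a}{q_i+a}.
\]
Let $\theta_1=c_1\theta$. The function $P$ is $CL$-Lipschitz with $P(0)=0$, and both $q_i/\tau_i$ and $|t/\tau_i-R/\theta_1|$ are at most $1/\theta_1\le1/L$. Therefore, with constants independent of $c_1$,
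\[
f_i(t)=\log\frac{R}{1+R/\theta_1}-\frac L4A(R/\theta_1)+O(1),\qquad|f_i(t)-\log R|\le\frac{CL|R-1|}{\theta_1}.
\]
We draw three conclusions.
\begin{itemize}
\item With $v=\min\{R/\theta_1,1\}$, we have $f_i(t)\le\log\theta_1+\log v-cLv+C\le L+\log c_1+C$.
\item If $R\ge e^{L/2}$, then $f_i(t)\ge L/4-C\ge L/5$.
\item If $R\le e^{L/2}$, then $|R-1|\le e^{L/2}|\log R|$, so $|f_i(t)-\log R|\le|\log R|/L$.
\end{itemize}

If $p_i<q_i$, the average of $|\log R|$ over $[R_i,1]$ is at most $1$, so index $i$ contributes at most $2(q_i-p_i)$ to $\bar Z$. Using the first conclusion for the other indices,
\begin{equation}\label{eq:yes}
\bar Z\le(L+\log c_1+C)\,\tv(p,q).
\end{equation}
Now let $\Psi(R)=\int_1^R\min\{\log t,L/5\}\,dt$. This function is convex and nonnegative. It equals $R\log R-R+1$ for $R\le e^{L/5}$, and is at least $(L/5-1)(R-1)$ for larger $R$. The last two conclusions give
\begin{equation}\label{eq:psi}
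\bar Z\ge(1-1/L)\sum_i(q_i+a)\Psi(R_i).
\end{equation}

Suppose $\tv(p,q)>\eps$. The distributions $\bar p_i=(p_i+a)/(1+\delta)$ and $\bar q_i=(q_i+a)/(1+\delta)$ are at distance more than $\bar\eps=\eps/(1+\delta)$. Let $t=\bar q(\{i:p_i>q_i\})$. Jensen's inequality on this set and on its complement gives
\[
\sum_i\bar q_i\Psi(R_i)\ge t\,\Psi\Big(1+\frac{\bar\eps}t\Big)+(1-t)\,\Psi\Big(1-\frac{\bar\eps}{1-t}\Big)\ge\min\{\kappa(\bar\eps),(L/5-1)\bar\eps\}=\kappa(\bar\eps).
\]
By Lemma~\ref{lem:kappa}(a), $\bar Z\ge(1-C'/L)\kappa=(L-C')\eta$, where $C'$ is independent of $c_1$. We set
\[
\Zy=(L-C'-1)\eps',\qquad\Zn=(L-C')\eta.
\]
Fix $c_1$ so small that~\eqref{eq:yes} gives $\bar Z\le\Zy$ in the \yes{} case, and then fix $L_0$. Since $\Zn-\Zy=\eps'+(L-C')/\sqrt m$, we have
\begin{equation}\label{eq:gap}
m(\Zn-\Zy)^2\ge c\max\{L^2w,m\eta^2\},\qquad\Zn\le\kappa\le C.
\end{equation}

\noindent\textbf{Large $L$: the variance.}
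By~\eqref{eq:AH}, Lemma~\ref{lem:est} applies to the first bracket of $s_i$ with $\tau=1/M$ and $\Lambda=C+|\log\frac{p_i+1/M}{q_i+a}|$. It applies to the second with $\tau=\tau_i$ and $\Lambda=C(L+\log(1+R_i))$.

Consider the first bracket. If the ratio inside the logarithm is below $1$, then $p_i\Lambda^2\le C(q_i+a)$. In any case the ratio is at most $R_i+C\theta\ell$, and $\log(1+\theta\ell)\le C(L+u)\le CL\sqrt w$. Adding the two brackets,
\begin{equation}\label{eq:var}
M\Var Z\le CL^2w+C\sum_ip_iv_i\big(L+\log(1+R_i)\big)^2.
\end{equation}
By Claim~\ref{cl:v}, the indices with $R_i\le4$ contribute at most $CL^2w$. We have $m\ge(L/\kappa)^2\ge1$ and $R_i\le2/a\le Cm\ell\theta$, so every term of the sum is at most $CL^2m^{1/20}p_i$. By~\eqref{eq:psi}, the indices with $R_i>4$ have $p$-mass at most $C\bar Z$, and those with $R_i>e^{L/2}$ have $p$-mass at most $C\bar Z/L$. There are two cases.
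\begin{itemize}
\item If $L\le m^{1/20}$, the indices with $R_i>4$ contribute at most $CL^3m^{1/20}\eta\bar Z/\kappa\le Cm\eta^2\bar Z/\kappa$.
\item If $L>m^{1/20}$, then $\ell\le C\log L$. By Claim~\ref{cl:v}, the indices with $R_i\le e^{L/2}$ have $v_i\le C$, and contribute at most $CL^2$. The others contribute at most $CLm^{1/20}\bar Z\le CL^2\bar Z$.
\end{itemize}
In both cases,~\eqref{eq:gap} and~\eqref{eq:var} give~\eqref{eq:goal}.

\medskip\noindent\textbf{Bounded $L$.}
Assume $L\le L_0$. Here we do not use the promise, and we choose $c_1\le1$ afresh. We have $\theta\le CL^2$, so in Lemma~\ref{lem:abs}, $r_i\le C\sqrt{c_1}L(q_i+a)$. Recall that $L\le C\eps^2/\eta$ and $\eta\le C\eps$. For small $c_1$, the \no{} case gives
\[
\bar Z\ge\Big(\frac1{2\eps}+\frac1{12\eta}\Big)^{-1}\ge\min\{3\eps/2,3\eta\}\ge2\eps'+c\eta=:\Zn.
\]
In the \yes{} case $\bar Z\le2\eps'=:\Zy$. If $R_i>4$, then Lemma~\ref{lem:abs} gives $g_i(p_i)\ge cp_i$. Hence, by Lemma~\ref{lem:est} and Claim~\ref{cl:v},
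\[
\Var Z\le\frac CM\big(w+(2+m)^{1/40}\bar Z\big)\le\frac CB(\eta^2+\eta\bar Z).
\]
This is~\eqref{eq:goal}.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lb}
$\SC(n,\eps',\eps)\ge cm^*$.
\end{theorem}

We first build instances that satisfy the promise on average, and then round them to exact permutations.

A \emph{plan} is a finite measure $\gamma$ on $(0,\infty)^2$. One should think of $\gamma(dx,dy)$ as the expected number of elements with reference probability $x$ and true probability $y$. A plan is \emph{balanced} if its two marginals agree. Its \emph{size} is $\int d\gamma$, its \emph{mass} is $\int x\,d\gamma$, and its \emph{cost} is $\frac12\int|y-x|\,d\gamma$. Its \emph{drift} is the first marginal of the signed measure $(y-x)\gamma$. We write $\gamma^\circ$ and $\gamma^\top$ for its images under $(x,y)\mapsto(x,x)$ and $(x,y)\mapsto(y,x)$. Finally, we put
\[
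J_\gamma(t)=\gamma\{(x,y):\min(x,y)\le t<\max(x,y)\}.
\]

The first lemma does the rounding. It adds a few spare elements, which let a discrepancy between two histograms be absorbed by many tiny changes.

\begin{lemma}\label{lem:round}
Let $\Gamma_0,\Gamma_1$ be balanced plans, let $a,M>0$, and put $J=J_{\Gamma_0}+J_{\Gamma_1}$. Suppose that
\[
W=\int_0^\infty\sqrt{J(t)(1+a/t)}\,dt
\]
is positive and finite. Then there is a finite list of \emph{spare values} $z_j>0$, with $\sum_j(z_j+a)\le10^4MW^2$, such that the following holds for each of the two plans. Draw a Poisson process $(x_i,y_i)$ with that intensity, and append the pairs $(z_j,z_j)$. Let $\tilde y$ be the rearrangement of the vector $x$ that is ordered like $y$. Then
\[
\E\|\tilde y-y\|_1\le W,\qquad M\,\E\sum_i\big(\sqrt{\tilde y_i}-\sqrt{y_i}\big)^2\le10^{-4}.
\]
\end{lemma}
\begin{proof}
Let $\nu(t)=10^4MW\sqrt{J(t)/(t(t+a))}$. For each positive integer $j<\int\nu$, choose $z_j$ with $\int_{z_j}^\infty\nu=j$. Then $\sum_j(z_j+a)\le\int(t+a)\nu=10^4MW^2$. An open interval that contains $k$ spare values has $\nu$-measure at most $k+1$.

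Let $d(t)=\#\{i:x_i\le t\}-\#\{i:y_i\le t\}$. By balance it has mean zero, so $\E d(t)^2\le J(t)$. Let $I_j$ be the open interval between the $j$th smallest entries $x_{(j)}$ and $y_{(j)}$. Almost every $t$ lies in exactly $|d(t)|$ of these intervals. Thus $\|\tilde y-y\|_1=\int|d|$, which gives the first bound.

Suppose that $I_j$ contains $k$ spare values, of which $k'$ are at most a given $t\in I_j$. If $x_{(j)}<y_{(j)}$, then at least $j+k'$ entries of $x$, and at most $j-1-(k-k')$ entries of $y$, are at most $t$. The other case is symmetric. So $|d|\ge k+1$ on $I_j$, and $\int_{I_j}\nu/|d|\le1$. By Cauchy--Schwarz,
\[
\sum_j\Big(\int_{I_j}\frac{dt}{2\sqrt t}\Big)^2\le\sum_j\int_{I_j}\frac{|d(t)|}{4t\nu(t)}\,dt=\int\frac{d(t)^2}{4t\nu(t)}\,dt.
\]
Points with $\nu(t)=0$ may be omitted, since there $d(t)=0$ almost surely. The right side has expectation at most $10^{-4}/M$.
\end{proof}

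The second lemma will hide the higher moments. It provides a single \emph{linear} operator, and linearity is what lets us keep the plans balanced.

\begin{lemma}\label{lem:smooth}
Let $0<a<b$, $\tau\ge(\sqrt b-\sqrt a)^2$ and $r=\sqrt{\tau(b+\tau)}$. Let $k\ge10$ be an integer. There are a signed kernel $T$ from $[a,b]$ to $(0,\infty)$ and a probability measure $\omega$ on $(0,\infty)$ such that $T1$ is constant and, on $[a,b]$:
\begin{enumerate}
\item[(a)] $|(Tf)''|\le Cr^{-2}\int|f|\,d\omega$ for bounded measurable $f$, where $\omega\{y:|y-b|\ge sr\}\le C(1+s)^{-4}$ for all $s\ge0$;
\item[(b)] $|(f-Tf)''|\le Ce^{-k}\max_{|z-b|\le\varrho}|f''(z)|$ for entire $f$, where $\varrho=C(k\sqrt{\tau b}+k^2\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, assume $\tau=1$. Fix an even real Schwartz function $\varphi$ whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Let $R=50k$, $U(s)=(1-s^2/R^2)_+^k$ and $\varphi_k=\varphi U$. The first four derivatives of $U$ are bounded uniformly in $k$, so $|\varphi_k^{(i)}(s)|\le C(1+|s|)^{-10}$ for $i\le4$. Define
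\[
Tf(y)=(\Phi*\varphi_k)(\sqrt y),\qquad\text{where }\Phi(s)=f(s^2).
\]
As $\varphi_k$ is even, $T$ maps constants to constants and affine functions to affine functions.

If $G$ is even and $C^4$, then $\partial_y^2G(\sqrt y)=(G''(s)-G'(s)/s)/(4s^2)$ at $s=\sqrt y$. Using Taylor's formula at $0$ when $s\le1$, we get, for $y\in[a,b]$,
\begin{equation}\label{eq:even}
|\partial_y^2G(\sqrt y)|\le Cr^{-2}\max_{i\le4}\ \max_{|s-\sqrt b|\le2}|G^{(i)}(s)|.
\end{equation}
Let $\omega$ be the law of $(\sqrt b+s)^2$, where $s$ has density proportional to $(1+|s|)^{-10}$. Part (a) follows from~\eqref{eq:even} with $G=\Phi*\varphi_k$, and from $|(\sqrt b+s)^2-b|\le r(1+|s|)^2$.

For (b), let $\Lambda$ be the maximum in the statement. We may assume $f(b)=f'(b)=0$. Then $|\Phi|\le\Lambda\varrho^2\le C\Lambda k^4r^2$ on the complex disc $|s-\sqrt b|\le2R+3$. Fix $i\le4$ and a real $s_0$ with $|s_0-\sqrt b|\le2$, and put $Q(s)=\Phi^{(i)}(s_0+s)U(s)$. This function is supported on $[-R,R]$, and $Q^{(k-1)}$ is Lipschitz. Cauchy's estimate with radius $R$ shows that on $(-R,R)$,
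\[
|Q^{(k)}|\le k!\,R^{-k}\,5^k\cdot C\Lambda k^4r^2\le C\Lambda k^4r^210^{-k}.
\]
By Fourier inversion,
\[
|(\Phi-\Phi*\varphi_k)^{(i)}(s_0)|=\Big|Q(0)-\int Q\varphi\Big|\le\frac1{2\pi}\int_{|t|\ge1}|\hat Q(t)|\,dt\le\|Q^{(k)}\|_1\le C\Lambda r^2e^{-k}.
\]
Now apply~\eqref{eq:even} to $\Phi-\Phi*\varphi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Distinguishing the distribution $(\frac{1+s}2,\frac{1-s}2)$ from its reversal, for $s=\min\{2\eps,\eps_1\}$, takes $c/\eps^2$ samples. So we may assume that $m\eps^2$ exceeds any constant we wish.

We use a small constant $c_2$ and large constants $C_1\ll D\ll K\ll B\ll m\eps^2$, each chosen in terms of the earlier ones. The constants $c,C$ do not depend on $C_1,D,K,B$. Constants $C_D$ may depend on $D$, and $c_K,C_K$ may depend on $D$ and $K$. Put $M=m/B$. We will show that $M/200$ samples do not suffice.

\medskip\noindent\textbf{Parameters.}
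Let
\[
L'=L+Dh,\qquad\xi=\frac h{L'}=\frac1{1+L+D},\qquad\alpha=\frac1{\eta\sqrt m}\le1,\qquad\eps^+=(1+C_1\xi+c_2\alpha)\eps.
\]
Then $L/L'=1-D\xi$, $\xi\le\delta\le C_D\xi$, and $\eps^+\le\min\{2\eps,\eps_1\}$. By Lemma~\ref{lem:kappa}(a),
\begin{equation}\label{eq:kplus}
\kappa^+:=\kappa(\eps^+)\le(1+\alpha)(1+(D-1)\xi)\kappa.
\end{equation}
Take $t,r_\pm$ from Lemma~\ref{lem:kappa}(b) for $\eps^+$. Since $\eps\le Ch$, there is $h_0\in[h,Ch]$ with $\log(r_+/r_-)\le h_0$. For large $D$ we have $L'\ge4h_0$. Set
\[
a=\frac{D\delta}n,\qquad b=ae^{L'+3h_0},\qquad\mu(dx)=\mathbf 1_{[a,b]}(x)\frac{dx}{L'x^2}.
\]
We call $\log(x/a)$ the \emph{level} of $x$. The \emph{bottom zone} consists of the levels $[0,2h_0]$, and the \emph{top zone} of the levels $[L'+h_0,L'+3h_0]$. Lemma~\ref{lem:params} and direct integration give
\begin{gather}
\frac ba\le C_De^L,\qquad\frac{hb}2\le b-a\le C_Dhb,\qquad\frac1a\le Cm\ell\theta,\qquad h^2b\le\frac{C_D\delta}{m\ell},\label{eq:scales}\\
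\int d\mu\le\frac{C\delta}a,\qquad\int x\,d\mu\le1+C\xi,\qquad\int x^2\,d\mu=\frac{b-a}{L'}\le C_D\xi b.\label{eq:mu}
\end{gather}

\noindent\textbf{Cascades.}
Let $x_1/x_0\ge r_+/r_-$. Give $x$ the density $x^{-2}$ on $[x_0,x_1]$. Let $y=r_+x$ with probability $t$, and $y=r_-x$ otherwise. This plan has zero drift, mass $\log(x_1/x_0)$ and cost $\eps^+\log(x_1/x_0)$. Its second marginal has density
\[
y^{-2}\big(tr_+\mathbf 1_{[r_+x_0,\,r_+x_1]}+(1-t)r_-\mathbf 1_{[r_-x_0,\,r_-x_1]}\big).
\]
Since $tr_++(1-t)r_-=1$, this differs from the first marginal only near the ends. At each end $x_j$ there is a surplus just outside $[x_0,x_1]$ and a deficit just inside, each of total measure $\eps^+/x_j$. At each end, add the product coupling whose first marginal is the surplus and whose second marginal is the deficit. We call the result the \emph{cascade} on $[x_0,x_1]$.

The cascade is balanced, and $|y-x|\le C\eps x$ on its support. Its first marginal lives on $[r_-x_0,r_+x_1]$ and has density at most $x^{-2}$, with equality on $[x_0,x_1]$. Its drift is positive below $x_0$, negative above $x_1$, and zero in between. Each of the two parts of the drift has total measure
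\[
tr_+\log r_++(1-t)r_-\log r_-=\kappa^+.
\]
Shifting the levels of $x_0$ and $x_1$ by the same amount just shifts the drift by that amount.

Let $\lambda=(1-K\alpha)_+$. We define two balanced plans.
\begin{itemize}
\item $\gamma$ is $\lambda/L'$ times the average of the cascades on the levels $[z,z+L']$, for $z$ uniform in $[h_0,2h_0]$.
\item $\gamma'$ is $2(1-\lambda)/L'$ times the average of the cascades on the levels $[z,z+L'/2]$, for $z$ uniform in $[h_0,h_0+L'/2]$.
\end{itemize}
Their first marginals are at most $\lambda\mu$ and $2K\alpha\mu$ respectively. The sum $\gamma+\gamma'$ has mass in $[1,1+C\xi]$ and cost in $[\eps^+,C\eps]$.

The drift of $\gamma'$ will be lost in the sampling noise. Because of the averaging, its absolute value is at most
\begin{equation}\label{eq:drift}
\frac{CK\alpha\kappa^+}{L'^2}\,\frac{dx}x\le\frac{CK}{\sqrt m}\,x\,\mu(dx).
\end{equation}
The drift of $\gamma$ will be copied by the \yes{} instance. It equals $d_+-d_-$, where $d_+$ and $d_-$ live in the bottom and top zones. Each has total measure $F=\lambda\kappa^+/L'$ and is at most $(F/h)\,dx/x$. If $\lambda>0$, then~\eqref{eq:kplus} gives
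\begin{equation}\label{eq:F}
F\le(1-K\alpha)(1+\alpha)(1-\xi)\eta\le(1-\xi)\Big(\eps'-\frac{K-2}{\sqrt m}\Big).
\end{equation}
In all cases $F\le\eps'$, and $F\le Ch^2/L'=Ch\xi$.

\medskip\noindent\textbf{Swaps and background.}
Let $\sigma=\sigma_0+\sigma_0^\top$, where
\[
\sigma_0(dx,dy)=\frac{d_+(dx)\,d_-(dy)}{F\,(y-x)},
\]
and let $\sigma=0$ if $\lambda=0$. This plan is balanced and has the same drift as $\gamma$, but its cost is only $F$. Since $y/x\ge e^h$ on the support of $\sigma_0$, the mass of $\sigma$ is at most $CF/h\le C\xi$.

Let $\mu^\circ$ be the diagonal plan with marginal $\mu$. Let $\beta$ be $c_2\alpha\mu^\circ$ plus the restriction of $\mu^\circ$ to the two zones. Its mass is at most $c_2\alpha+C\xi$. Between the zones $\gamma^\circ=\lambda\mu^\circ$, and $\lambda+c_2\alpha\ge c_K$. Hence
\begin{equation}\label{eq:bg}
\gamma^\circ+\beta\ge c_K\mu^\circ.
\end{equation}

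\noindent\textbf{Higher moments.}
Write
\[
\Delta=(\gamma-\gamma^\circ)-(\sigma-\sigma^\circ)=\mu(dx)\Delta_x(dy),\qquad V(x)=\int(y-x)^2\,d|\Delta_x|.
\]
Both marginals of $\Delta$ vanish, and so does its drift. So $\Delta_x$ annihilates affine functions, and
\begin{equation}\label{eq:taylor}
\Big|\int f\,d\Delta_x\Big|\le V(x)\max_{[a,b]}|f''|.
\end{equation}
Treating $\gamma$ and $\sigma$ separately, $V(x)\mu(dx)\le CF\,dx+(b-a)(d_++d_-)(dx)$. Consequently
\begin{equation}\label{eq:V}
\bar V:=\int V\,d\mu\le CF(b-a),\qquad V(x)\le C_D\,\eps'bLx.
\end{equation}

Let $\tau=K/(m\ell)$ and $r=\sqrt{\tau(b+\tau)}$. By~\eqref{eq:scales}, $h^2b\le C_D\delta\tau/K$, so $(\sqrt b-\sqrt a)^2\le C_Dh^2b\le\tau$. Using $r\ge\tau$ when $L\ge1$, and $r\ge\sqrt{\tau b}$ when $L\le1$, we also get
\begin{equation}\label{eq:r}
(b-a)/r\le C_D\,\xi/\sqrt K\le1.
\end{equation}
Apply Lemma~\ref{lem:smooth} with $k=10+\lceil3\ell\rceil$ if $\ell=\log(2+m)$, and with $k=10+\lceil3u\rceil$ otherwise. Define a signed measure $\cE=\mu(dx)\cE_x(dy)$ by $\int f\,d\cE_x=\int Tf\,d\Delta_x$. Its first marginal vanishes because $T1$ is constant. Its second marginal vanishes because that of $\Delta$ does and $T$ does not depend on $x$. So the positive and negative parts $\cE_+$ and $\cE_-$ have the same first marginal and the same second marginal.

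By~\eqref{eq:taylor} and Lemma~\ref{lem:smooth}(a), $|\cE_x|\le Cr^{-2}V(x)\,\omega$. We combine this with~\eqref{eq:V}, \eqref{eq:r} and $r\ge hb/2\ge c\eps b$. For large $K$,
\begin{equation}\label{eq:E}
\int|y-x|\,d|\cE|\le\frac{C\bar V}r\le\frac{\eps'\xi}2,\qquad
\int d|\cE|\le\frac{C\bar V}{r^2}\le\frac\xi b,\qquad
\int(y-x)^2\,d|\cE|\le C\bar V.
\end{equation}
Our final plans are
\begin{align*}
\Gamma_0&=\gamma^\circ+\sigma+(\gamma')^\circ+\beta+\cE_++\cE_+^\top,\\
\Gamma_1&=\gamma+\sigma^\circ+\gamma'+\beta+\cE_-+\cE_+^\top.
\end{align*}
They are balanced and have the same first marginal. Draw $x,y,\tilde y$ from one of them as in Lemma~\ref{lem:round}, listing the Poisson points in uniformly random order. Let $\Sigma=\sum_ix_i$, $q=x/\Sigma$ and $p=\tilde y/\Sigma$. By construction, $p$ is a permutation of $q$.

\begin{claim}\label{cl:valid}
With probability at least $0.95$, the vector $x$ has at most $n$ entries, $\Sigma\ge1/2$, and we have $\tv(p,q)\le\eps'$ under $\Gamma_0$ and $\tv(p,q)>\eps$ under $\Gamma_1$.
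\end{claim}
\begin{proof}
We first bound $W$. The part of $J$ that comes from $\gamma,\gamma',\sigma$ is supported on $[a,b]$ and has integral at most $C\eps$. By Cauchy--Schwarz, it contributes at most $C\sqrt{\eps(b-a)}$ to $W$. By Lemma~\ref{lem:smooth}(a), the rest of $J(t)$ is at most $C\bar Vr^{-2}(1+|t-b|/r)^{-4}$. It contributes at most $C\sqrt{\bar V}$ from $t\ge a/2$, and at most $C\sqrt{\bar V}(a/r)(1+a/r)^{-2}\le C\sqrt{\bar V}$ from $t<a/2$. Together with~\eqref{eq:scales}, \eqref{eq:V} and~\eqref{eq:E}, this gives
\begin{equation}\label{eq:W}
W^2+\int(y-x)^2\,d\Gamma_j\le C\eps(b-a)\le C_D\,\delta/m\qquad(j=0,1).
\end{equation}
For large $B$ it follows that $\sum_j(z_j+a)\le\xi$. So the spare values have sum at most $\xi$, and there are at most $\delta/a=n/D$ of them.

By~\eqref{eq:mu}, \eqref{eq:E} and the mass bounds above, each $\Gamma_j$ has size at most $C\delta/a=Cn/D$ and mass in $[1,1+c_2\alpha+C\xi]$. The same bounds, with $\bar V\le C\xi b$, give
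\[
\int x^2\,d\Gamma_j\le C_D\,\xi b\le\frac{C_D\,\xi^2}{m\eps^2}.
\]
A sum $\sum_if(x_i,y_i)$ over the Poisson points has mean $\int f\,d\Gamma_j$ and variance $\int f^2\,d\Gamma_j$. So by the inequalities of Markov and Chebyshev, with probability at least $0.95$ there are at most $n$ entries and
\[
1-\frac\xi2\le\Sigma\le1+c_2\alpha+C\xi,\qquad
\Big|\tfrac12\|\tilde y-x\|_1-\operatorname{cost}(\Gamma_j)\Big|\le C_D\sqrt{\delta/m}.
\]

Consider $\Gamma_0$. If $\lambda=0$, this plan is diagonal and $p=q$. Otherwise its cost is at most $F+\eps'\xi/2$. For large $K$,~\eqref{eq:F} then gives $\frac12\|\tilde y-x\|_1\le(1-\xi/2)\eps'\le\eps'\Sigma$.

Consider $\Gamma_1$, whose cost is at least $\eps^+$. Since $1/\delta\le1+C\sqrt{m\eps^2}$ and $m\eps^2$ is large, we have $C_D\sqrt{\delta/m}\le\eps\xi$. Hence $\frac12\|\tilde y-x\|_1\ge\eps(1+c_2\alpha+(C_1-1)\xi)$, which exceeds $\eps\Sigma$ for large $C_1$.
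\end{proof}

For a plan or signed plan $\Gamma$, define a measure on $(0,\infty)\times\mathbb N$ by
\[
O(\Gamma)(dx,j)=\int_y\Pr[\Poi(My)=j]\,\Gamma(dx,dy).
\]
For a plan, this is the intensity of the process of pairs $(x_i,X_i)$ with $X_i\sim\Poi(My_i)$.

\begin{claim}\label{cl:close}
$\He(O(\Gamma_0),O(\Gamma_1))\le0.01$.
\end{claim}
\begin{proof}
We pass through the plan $\Gamma_*=\Gamma_0+\gamma'-(\gamma')^\circ$. It dominates $c_K\mu^\circ$ by~\eqref{eq:bg}, and $\Gamma_1-\Gamma_*=\Delta-\cE$. For a signed plan $\Xi=\mu(dx)\Xi_x(dy)$, duality in $L^2$ gives
\[
\chi^2(\Xi):=\int\frac{(dO(\Xi))^2}{dO(\mu^\circ)}=\int\sup_f\Big(\int f\,d\Xi_x\Big)^2\mu(dx).
\]
The supremum is over $f(y)=\E\psi(\Poi(My))$ with $\E\psi(\Poi(Mx))^2\le1$. By Cauchy--Schwarz, such an $f$ is entire and $|f(z)|\le e^{M|z-x|^2/(2x)}$. Cauchy's estimate with radius $\sqrt{x/M}$ then gives
\begin{equation}\label{eq:f}
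|f'(x)|\le C\sqrt{M/x},\qquad|f''(z)|\le C\frac Mx\,e^{M|z-x|^2/x}.
\end{equation}
By~\eqref{eq:he}, it suffices to bound either $\chi^2(\Xi)$ or $\int|dO(\Xi)|$ by $C_K/B$, for each of the two differences $\Xi$.

\smallskip\emph{The difference $\Xi=\gamma'-(\gamma')^\circ$.}
Here $|y-x|\le C\eps x$, and $M\eps^2b\le C_D/B\le1$ by~\eqref{eq:scales}. Taylor's formula,~\eqref{eq:drift} and~\eqref{eq:f} give
\[
\Big|\int f\,d\Xi_x\Big|\le CK\big(\sqrt{Mx/m}+\alpha\eps^2Mx\big).
\]
We have $\alpha\eps^2\le\alpha\kappa=L/\sqrt m$ and $L(b-a)\le C_Dh^2b/\delta\le C_D/m$. So by~\eqref{eq:mu},
\[
\chi^2(\Xi)\le C_K\Big(\frac Mm+\frac{M^2L(b-a)}m\Big)\le\frac{C_K}B.
\]

\emph{The difference $\Xi=\Delta-\cE$.}
By~\eqref{eq:taylor} and Lemma~\ref{lem:smooth}(b), every entire $f$ satisfies
\begin{equation}\label{eq:res}
\Big|\int f\,d\Xi_x\Big|\le Ce^{-k}\,V(x)\max_{|z-b|\le\varrho}|f''(z)|.
\end{equation}

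Suppose first that $\ell=\log(2+m)$. If $f(y)=\E\psi(\Poi(My))$ with $|\psi|\le1$, then differentiating the series gives $|f''(z)|\le4M^2e^{M(|z|-\Re z)}$. On the disc $|z-b|\le\varrho$, inequality~\eqref{eq:root} gives
\[
M(|z|-\Re z)=2M(\Im\sqrt z)^2\le2M\min\{\varrho,\varrho^2/b\}\le CMk^2\tau\le CK\ell/B\le\ell.
\]
Since $\bar V\le C_D/m\le1$, we get $\int|dO(\Xi)|\le C\bar VM^2e^{-2\ell}\le C/B^2$.

Suppose now that $\ell=u+u^3\theta<\log(2+m)$. Then $\ell\ge cue^L$, because $e^L\le C(1+\theta)$. On the same disc,~\eqref{eq:scales} gives
\[
\frac{M|z-x|^2}x\le CM\tau\Big(\frac{k^2b}a+\frac{k^4\tau}a\Big)\le\frac{C_K}{B\ell}\big(u^2e^L+u^4\theta\big)\le u.
\]
By~\eqref{eq:V}, \eqref{eq:f} and~\eqref{eq:res}, every $f$ in the supremum satisfies $|\int f\,d\Xi_x|\le C_D\eps'bLMe^{-2u}$. Also, by~\eqref{eq:scales} and~\eqref{eq:mu},
\[
b^2L^2\int d\mu\le C\cdot\frac ba\cdot\frac{h^2b}\delta\le\frac{C_De^L}{m\ell}\le\frac{C_D}m.
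\]
Hence $\chi^2(\Xi)\le C_DB^{-2}m\eps'^2e^{-4u}\le C_D/B^2$.
\end{proof}

To conclude, give the tester the vector $x$ and independent counts $X_i\sim\Poi(M\tilde y_i)$. By Lemma~\ref{lem:round}, replacing $\tilde y$ by $y$ changes the law of these data by at most $0.01$ in total variation, under either plan. After that replacement the spare elements behave identically under the two plans. So by Claim~\ref{cl:close}, the laws of the data under $\Gamma_0$ and $\Gamma_1$ are within $0.03$.

On the event of Claim~\ref{cl:valid}, pad $p$ and $q$ with zeros to length $n$. The counts then describe $\Poi(M\Sigma)$ samples from $p$, and this number is at least $M/200$ with probability at least $0.99$. A tester that uses at most $M/200$ samples would therefore answer \yes{} with probability at least $0.6$ under $\Gamma_0$, and at most $0.4$ under $\Gamma_1$. This is a contradiction.
\end{proof}

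\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Theorems~\ref{thm:ub} and~\ref{thm:lb}, it suffices to estimate $m=m^*$. Constants may now depend on $\eps$, so $L\ge c$. If $\eps'\ge m^{-1/4}$, then $u\ge\log(2+\sqrt m)$. Otherwise $\theta\ge L^2\ge c\sqrt m$. In both cases $\ell\asymp\log(2+m)$, and~\eqref{eq:main} becomes
\begin{equation}\label{eq:fixed}
\log n=L+\log\big(m\log(2+m)\big)+O(1).
\end{equation}
Since $L\le\kappa\sqrt m$, we always have $m\ge c\log^2n$.

In the first case of the theorem, $L\le\log n+O(1)$ forces $m^{-1/2}=\kappa/L-\eps'=\Omega(1/\log n)$.

In the second case, $\log n-L=\log n/(1+\eps'\sqrt m)$, so~\eqref{eq:fixed} gives $1+\eps'\sqrt m\asymp\log n/\log m$. Thus $m\le C\log^4n$ and $\log m\asymp\log\log n$, and the claim follows.

In the third case, $L\le\kappa/\eps'$ gives $m\log m\ge cN$, and in particular $m\ge c\log^4n$. Also $\kappa/\eps'\le\log n$. Hence $0\le\kappa/\eps'-L\le\kappa/(\eps'^2\sqrt m)=O(1)$, and so $m\log m\asymp N$.
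\end{proof}

The polylogarithmic range persists when $\eps$ shrinks with $n$.

\begin{corollary}
If $n$ is large, $n^{-1/5}\le\eps\le\eps_0$ and $\eps'\le\eps^2/\log n$, then $\SC(n,\eps',\eps)\asymp\eps^{-4}\log^2n$.
\end{corollary}
\begin{proof}
By~\eqref{eq:main}, $L\le\log n+C$. Hence $m^{-1/2}\ge2\eps^2/L-\eps'\ge\eps^2/(2\log n)$, which is the upper bound. It implies $m\ell\le n^{0.9}$, so $0.1\log n\le L\le C\eps^2\sqrt m$, which is the lower bound.
\end{proof}

\section{Testing with a small gap}\label{sec:gap}

We now assume $\eps/2\le\eps'<\eps\le\eps_0$ and $n\ge4$, and write $\rho=\eps-\eps'$.

\subsection{Upper bound}

The rate here is the known one for estimating the distance without any promise~\cite{VV11,JHW18}. We include a short proof that covers every $\rho$.

\begin{theorem}\label{thm:gap-ub}
$\SC(n,\eps',\eps)\le Cn/(\rho^2\log n)$.
\end{theorem}
\begin{proof}
Use the functions $g_i$ of Lemma~\ref{lem:abs} with $\tau_i=c_1\rho^2/n$, and let $Z=\sum_i\hat g_i(X_i)$. Then $\sum_ir_i\le2\sqrt{c_1}\rho$. For small $c_1$, the mean of $Z$ lies in $[\|p-q\|_1-\rho,\|p-q\|_1]$, so the means in the two cases are separated by $\rho$. Take $M=Bn/(\rho^2\log n)$ with $B$ large. By Lemma~\ref{lem:est}, $\Var Z\le Cn^{C/(c_1B)}/M\le C\rho^2/B$. Chebyshev's inequality finishes the proof.
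\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:gap-lb}
$\SC(n,\eps',\eps)\ge cn/(\rho^2\log n)$.
\end{theorem}
\begin{proof}
Put $s=\eps'-\rho\ge0$ and $\bar\rho=\rho/(1-s)$. Then $\bar\rho\asymp\rho$ and $2\bar\rho\le\eps$. Map an instance $(p,q)$ on $n-2$ elements to
\[
p'=((1-s)p,\,0,\,s),\qquad q'=((1-s)q,\,s,\,0).
\]
This preserves the promise, samples from $p$ simulate samples from $p'$, and $\tv(p',q')=s+(1-s)\tv(p,q)$. Hence $\SC(n,\eps',\eps)\ge\SC(n-2,\bar\rho,2\bar\rho)$. By Theorem~\ref{thm:lb}, this is at least $cm$, where $m$ solves~\eqref{eq:main} for the new parameters.

For these parameters $L\le C\rho$, so $\theta\le C\rho^2$ and $n\le Cm\ell\rho^2$. We may assume $m\rho^2\le n$, and then $u\le C\log n$. If $\rho\ge1/n$, then $\ell\le\log(2+n^3)$. Otherwise $\ell\le u+Cu^3/n^2$. In both cases $\ell\le C\log n$, so $m\ge cn/(\rho^2\log n)$.
\end{proof}

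\end{document}
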